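\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf Regular ellipsoids for non-symmetric convex bodies from a Gaussian extremal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
A short proof is given of Vritsiou's theorem on the existence of a regular $M$-position for a convex body whose barycentre or Santal\'o point lies at the origin. It yields the exponent $\frac12$ with an absolute constant, where the original statement has any exponent below $\frac25$. If the centre may be chosen freely, it yields the exponent $1$.

The position comes from maximising a penalised determinant over the functions of a Gaussian vector that take values in the body. The only tools are Hermite expansions and Sudakov's inequality. In particular, we do not use the theorems of V.~Milman and Pisier for symmetric bodies, the Blaschke--Santal\'o inequality or its reverse, stochastic localisation, or the slicing theorem.
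\end{abstract}

\section{Introduction}

For sets $K,L\subseteq\R^n$, let $N(K,L)$ be the smallest cardinality of a set $\Lambda\subseteq\R^n$ with $K\subseteq\Lambda+L$. Write $B_2^n$ for the Euclidean unit ball and $K^\circ=\{y:\langle x,y\rangle\ls1\ \hbox{for all}\ x\in K\}$ for the polar of $K$. We are interested in the decay in $t$ of
\[
{\cal N}(K,t):=\max\bigl\{N(K,tB_2^n),\,N(K^\circ,tB_2^n),\,N(B_2^n,tK),\,N(B_2^n,tK^\circ)\bigr\}.
\]
V.~Milman \cite{Milman} proved that a linear change of coordinates achieves ${\cal N}(K,1)\ls e^{Cn}$ for any origin-symmetric convex body $K$, with $C$ an absolute constant. Pisier \cite{Pisier} then controlled all large scales at once.

\begin{theorem}{\rm (Pisier)}\label{thm:Pisier}
Let $0<\alpha<2$. Each origin-symmetric convex body in $\R^n$ has a linear image $\tilde K$ with ${\cal N}(\tilde K,t)\ls\exp(C_\alpha n/t^\alpha)$ for $t\gs C_\alpha^{1/\alpha}$. Here $C_\alpha\gs1$ depends only on $\alpha$, and $C_\alpha=O((2-\alpha)^{-\alpha/2})$ as $\alpha\to2^-$.
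\end{theorem}

Symmetry can be removed from Milman's theorem by comparing volumes, see \cite{MP}. For Pisier's theorem this was first done by Vritsiou \cite[Theorem 2]{Vritsiou}, who followed a scheme proposed by Klartag and V.~Milman.

\begin{theorem}{\rm (Vritsiou)}\label{thm:Vritsiou}
Let $0<\beta<\frac25$. Each convex body $K$ in $\R^n$ has an affine image $\tilde K$ with ${\cal N}(\tilde K,t)\ls\exp(D_\beta n/t^\beta)$ for $t\gs D_\beta^{1/\beta}$. When the origin is the barycentre or the Santal\'o point of $K$, one can take $\tilde K$ to be a linear image. Here $D_\beta\gs1$ depends only on $\beta$, and $D_\beta=O((2-5\beta)^{-\beta})$ as $\beta\to\frac25^-$.
\end{theorem}

The aim of this note is a direct proof of Theorem \ref{thm:Vritsiou} that does not pass through the symmetric case. The argument gives somewhat more.

\begin{theorem}\label{thm:main}
There is an absolute constant $D\gs1$ with the following properties.
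\begin{itemize}
\item[\rm (i)] Each convex body $K$ in $\R^n$ has an affine image $\tilde K$ with
\[
{\cal N}(\tilde K,t)\ls\exp(Dn/t)\qquad\hbox{for all}\ t\gs1.
\]
\item[\rm (ii)] If the origin is the barycentre or the Santal\'o point of $K$, then $K$ has a linear image $\tilde K$ with
\[
{\cal N}(\tilde K,t)\ls\exp\bigl(Dn/\sqrt t\,\bigr)\qquad\hbox{for all}\ t\gs1.
\]
\end{itemize}
\end{theorem}

Since $t^{-1/2}\ls t^{-\beta}$ for $t\gs1$ and $\beta\ls\frac12$, Theorem \ref{thm:Vritsiou} follows with $D_\beta=D$, and one position serves for all $\beta$. Any larger constant is admissible too. This covers the form $D_\beta\simeq(C_{4\beta/(2-3\beta)})^{(2-3\beta)/2}$ stated in \cite{Vritsiou}. An elementary proof of (i) for symmetric bodies was asked for by Giannopoulos, Paouris and Vritsiou \cite{GPV}.

Our contribution is the proof and not the exponents, for which better results are now known. After work of Bizeul and Klartag \cite{BK}, Paouris and Pathak \cite{PP} obtained the optimal bound $\log{\cal N}(\tilde K,t)\ls Cn\log(1+t)/t^2$, $t\gs1$, for a suitable affine image. Brazitikos \cite{Brazitikos} obtains the same bound in the isotropic position, and hence with the barycentre at the origin. These results rest on much heavier machinery; see Subsection \ref{subsec:earlier}.

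\medskip

Theorem \ref{thm:main} will be deduced from an estimate for the Gaussian width $w(L):=\E\max_{x\in L}\langle x,G\rangle$, where $G$ is a standard Gaussian vector in $\R^n$. A subset of a ball of radius $t$ trivially has $w(L)\ls t\sqrt n$. In the right position, the subsets of $K$ and of $K^\circ$ do better.

\begin{theorem}\label{thm:width}
Each convex body in $\R^n$ has an affine image $K$, with $0\in{\rm int}(K)$, for which the following is true. If $L$ is a non-empty compact convex subset of $K$ or of $K^\circ$, and $L\subseteq x+tB_2^n$ for some $x\in\R^n$ and $t>0$, then
\[
w(L)\ls2\sqrt{nt}.
\]
\end{theorem}

\section{Preliminaries}

We write $|x|$ for the Euclidean norm, $\vol$ for Lebesgue measure, and $h_L(y)=\max_{x\in L}\langle x,y\rangle$ for the support function of a compact set $L$. Thus $w(L)=\E h_L(G)$, which is invariant under translations of $L$. Linear and affine images are always taken under invertible maps.

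A convex body is \emph{centred} if its barycentre is the origin. The Santal\'o point of $K$ is the minimiser of $z\mapsto\vol((K-z)^\circ)$ on ${\rm int}(K)$. We only use its classical characterisation: it is the origin exactly when $K^\circ$ is a centred convex body.

\subsection{Two Gaussian tools}

\noindent\emph{1. Hermite expansions.} Let $H$ be the Hilbert space of square-integrable $\R^n$-valued functions $f=f(G)$, with norm $\|f\|=(\E|f|^2)^{1/2}$. Each $f\in H$ splits orthogonally into a constant, a linear part and a remainder:
\[
f=\E f+A_fG+f^\perp,\qquad A_f:=\E\bigl[f\,G^{\sf T}\bigr]\in\R^{n\times n}.
\]
In particular $\|f^\perp\|\ls\|f-x\|$ for every $x\in\R^n$. For $0<\rho<1$, the Ornstein--Uhlenbeck operator
\[
U_\rho f(y):=\E f\bigl(\rho y+\sqrt{1-\rho^2}\,G\bigr)
\]
multiplies the Hermite polynomials of degree $k$ by $\rho^k$ (see \cite[Chapter 2]{Pisier-book}). The expansion of $f^\perp$ starts in degree two, so
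\begin{equation}\label{eq:noise}
U_\rho f=\E f+\rho A_fG+U_\rho f^\perp,\qquad(U_\rho f)^\perp=U_\rho f^\perp,\qquad\|U_\rho f^\perp\|\ls\rho^2\|f^\perp\|.
\end{equation}
Since $U_\rho$ is an average, if $f$ takes values in a convex body then so does $U_\rho f$.

\medskip

\noindent\emph{2. Sudakov's inequality} (see \cite[Theorem 3.18]{LT}). There is an absolute constant $C_0$ such that, for every non-empty compact $L\subseteq\R^n$ and every $t>0$,
\begin{equation}\label{eq:Sudakov}
\log N(L,tB_2^n)\ls C_0\,w(L)^2/t^2.
\end{equation}

\subsection{Earlier approaches, and what we borrow from them}\label{subsec:earlier}

The proof in \cite{Vritsiou} applies Theorem \ref{thm:Pisier} to $K\cap(-K)$ and to ${\rm conv}(K,-K)$, and compares the two resulting ellipsoids. The comparison uses the Bourgain--Milman and Rogers--Shephard inequalities and theorems of Rudelson and Fradelizi on sections. It also needs a new Blaschke--Santal\'o-type inequality for projections. Paouris and Pathak \cite{PP} extend Bobkov's maximal Gaussian measure position to non-symmetric bodies, and run stochastic localisation in that position. The paper \cite{Brazitikos} takes as inputs the slicing theorem and the dimension-free Poincar\'e inequality for isotropic log-concave measures. None of these results is used below.

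Our position is a variant of Lewis's \cite{Lewis}. Maximising $|\det A_f|$ over functions $f$ with values in the body, with no penalty, is the way Lewis's lemma is applied by Banaszczyk, Litvak, Pajor and Szarek \cite{BLPS}. The closest work to Section \ref{sec:width}, and a starting point for it, is Friedland's paper \cite{Friedland} on the distance of a normed space to its dual. For symmetric bodies he uses Brouwer's theorem to find a position in which two vectors $G+d$ and $G-\eta d$, with $d=d^\perp$ and a given $\eta>0$, are in pointwise duality. He shows that $\eta\|d\|^2\ls n/3$. His paper also contains the reflection argument that we use for \eqref{eq:positive}. What we add is the functional \eqref{eq:J}, which gives a similar normal form without symmetry or fixed points, and the observation that smoothing then yields Theorem \ref{thm:width}.

Damping the higher Hermite degrees with $U_\rho$ is the idea behind Pisier's $K$-convexity estimate \cite[Chapter 2]{Pisier-book}. Passing from widths of truncations to covering numbers is a standard localisation of Sudakov's inequality, and is also the route taken in \cite{PP}. Step 3 of Section \ref{sec:main} is a version of Tomczak-Jaegermann's duality argument \cite{TJ} (see also \cite{AMS}), written so that it needs no symmetry.

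\section{A penalised determinant: proof of Theorem \ref{thm:width}}\label{sec:width}

{\bf Step 1: the position.} Let $K$ be a convex body, and let ${\cal F}$ be the set of all $f\in H$ with values in $\sqrt n\,K$ almost surely. This set is convex, closed and bounded, and so it is weakly sequentially compact. Define
\begin{equation}\label{eq:J}
J(f):=\log|\det A_f|-\tfrac12\bigl\|A_f^{-1}f^\perp\bigr\|^2,
\end{equation}
with $J(f)=-\infty$ when $A_f$ is singular. The set ${\cal F}$ contains a function $x_0+\varepsilon({\rm sign}\,G_i)_{i=1}^n$ with $\varepsilon>0$, and $J$ is finite there.

Take a maximising sequence $(f_k)$ for $J$ in ${\cal F}$ that converges weakly to some $u\in{\cal F}$. Then $A_{f_k}\to A_u$, and $A_u$ is invertible because $\log|\det A_{f_k}|\gs J(f_k)$. Hence $A_{f_k}^{-1}f_k^\perp\to A_u^{-1}u^\perp$ weakly. The norm is weakly lower semicontinuous, so $u$ maximises $J$ on ${\cal F}$.

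For $T\in{\rm GL}(n)$ and $b\in\R^n$ we have $J(Tf+b)=J(f)+\log|\det T|$. Affine maps therefore carry maximisers to maximisers. Replacing $K$ by $A_u^{-1}(K-\E u/\sqrt n)$, we may assume that
\[
u=G+r,\qquad r=u^\perp.
\]
This is our position. For each $\theta\ne0$ the variable $\langle u,\theta\rangle$ has mean zero and variance at least $|\theta|^2$, so $h_K(\theta)>0$. Thus $0\in{\rm int}(K)$.

\medskip

\noindent{\bf Step 2: the first variation.} Let $f\in{\cal F}$ and $f_\varepsilon=(1-\varepsilon)u+\varepsilon f\in{\cal F}$. As $\varepsilon\to0^+$,
\[
A_{f_\varepsilon}=I+\varepsilon(A_f-I),\qquad
A_{f_\varepsilon}^{-1}f_\varepsilon^\perp=r+\varepsilon(f^\perp-A_fr)+O(\varepsilon^2)\quad\hbox{in}\ H.
\]
The derivative of $J(f_\varepsilon)$ at $\varepsilon=0^+$ cannot be positive. This means that
\begin{equation}\label{eq:variation}
\tr A_f+\E\langle A_fr,r\rangle\ls n+\E\langle f^\perp,r\rangle\qquad\hbox{for all}\ f\in{\cal F}.
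\end{equation}
Choose $f=U_\rho u$. By \eqref{eq:noise} we get $\rho n+\rho\|r\|^2\ls n+\rho^2\|r\|^2$, which simplifies to $\rho\|r\|^2\ls n$. Letting $\rho\to1$ gives
\begin{equation}\label{eq:r}
\|r\|\ls\sqrt n.
\end{equation}

Now let $L\subseteq x+tB_2^n$ be as in the theorem. If $t\ls1$, the trivial bound $w(L)\ls t\sqrt n$ suffices. So assume that $t>1$, and put $\rho=1/\sqrt t$. We must show that $\rho\,w(L)\ls2\sqrt n$.

\medskip

\noindent{\bf Step 3: the case $L\subseteq K^\circ$.} The vector $U_\rho u=\rho G+U_\rho r$ lies in $\sqrt n\,K$, so $h_L(U_\rho u)\ls\sqrt n$. Hence
\[
\rho\,h_L(G)\ls h_L(U_\rho u)+h_L(-U_\rho r)\ls\sqrt n-\langle x,U_\rho r\rangle+t\,|U_\rho r|.
\]
Take expectations. Since $\E\,U_\rho r=0$, \eqref{eq:noise} and \eqref{eq:r} give $\rho\,w(L)\ls\sqrt n+t\rho^2\sqrt n=2\sqrt n$.

\medskip

\noindent{\bf Step 4: the case $L\subseteq K$.} Let $\varphi=\nabla h_L(G)$. Almost surely this is defined, lies in $L$, and satisfies $\langle\varphi,G\rangle=h_L(G)$. Therefore
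\[
\tr A_\varphi=w(L)\qquad\hbox{and}\qquad\|\varphi^\perp\|\ls\|\varphi-x\|\ls t.
\]
For a unit vector $\theta$, the reflected vector $G'=G-2\langle G,\theta\rangle\theta$ is again standard Gaussian. So $w(L)=\E h_L(G')\gs\E\langle\varphi,G'\rangle=w(L)-2\langle A_\varphi\theta,\theta\rangle$, which shows that
\begin{equation}\label{eq:positive}
\langle A_\varphi y,y\rangle\gs0\qquad\hbox{for all}\ y\in\R^n.
\end{equation}
Apply \eqref{eq:variation} to $f=\sqrt n\,U_\rho\varphi\in{\cal F}$. By \eqref{eq:noise}, $A_f=\sqrt n\,\rho A_\varphi$ and $\|f^\perp\|\ls\sqrt n\,\rho^2t=\sqrt n$. The term $\E\langle A_fr,r\rangle$ is non-negative by \eqref{eq:positive}, so
\[
\sqrt n\,\rho\,w(L)=\tr A_f\ls n+\|f^\perp\|\,\|r\|\ls2n.
\]
This is the required bound. \qed

\section{Proving Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $B=B_2^n$.

\medskip

\noindent{\bf Step 1: covering by balls.} Let $K$ be in the position of Theorem \ref{thm:width}, and let $Q$ be $K$ or $K^\circ$. A non-empty intersection $L$ of $Q$ with a ball of radius $2t$ has $w(L)^2\ls8nt$. Cover $Q$ by such balls and apply \eqref{eq:Sudakov} to each intersection. This gives
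\[
\log N(Q,tB)\ls\log N(Q,2tB)+8C_0n/t.
\]
We iterate, noting that $N(Q,2^jtB)=1$ for large $j$. With $a=16C_0$, we obtain
\begin{equation}\label{eq:balls}
\max\{N(K,tB),\,N(K^\circ,tB)\}\ls\exp(an/t)\qquad\hbox{for all}\ t>0.
\end{equation}

\medskip

\noindent{\bf Step 2: changing the centre.} We claim that, if $K^\circ$ is a centred convex body and $z\in{\rm int}(K)$, then
\begin{equation}\label{eq:centre}
N(K^\circ,8s^2B)\ls e^{2n/s}\,N\bigl((K-z)^\circ,sB\bigr)^2\qquad\hbox{for all}\ s>0.
\end{equation}
The function $y\mapsto1-\langle y,z\rangle$ is non-negative on $K^\circ$ and has average $1$ there. By Markov's inequality, the set
\[
P:=\{y\in K^\circ:1-\langle y,z\rangle\ls4\}
\]
has $\vol(P)\gs\frac34\vol(K^\circ)$. Also $P\subseteq4(K-z)^\circ$, because $h_{K-z}(y)\ls1-\langle y,z\rangle$ for $y\in K^\circ$.

Suppose that $y_1,\dots,y_m\in K^\circ$ and that the sets $y_i+sP$ are pairwise disjoint. They all lie in $(1+s)K^\circ$, so comparing volumes gives $\frac34m\ls(1+1/s)^n\ls e^{n/s}$. It follows that $m\ls e^{2n/s}$: this is clear for $m=1$, and $m\ls(\frac34m)^2$ for $m\gs2$.

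Take $m$ as large as possible. Then for every $y\in K^\circ$ the set $y+sP$ meets some $y_i+sP$, so the sets $y_i+s(P-P)$ cover $K^\circ$. The claim now follows from
\[
N\bigl(s(P-P),8s^2B\bigr)\ls N(P,4sB)^2\ls N\bigl((K-z)^\circ,sB\bigr)^2.
\]

\medskip

\noindent{\bf Step 3: covering the ball.} Let $Q$ be any convex body with $0\in{\rm int}(Q)$, let $b>0$, and let $\beta\in\{\frac12,1\}$. We claim that
\begin{equation}\label{eq:dual}
\log N(Q,tB)\ls\frac{bn}{t^\beta}\ \ \hbox{for all}\ t>0
\quad\Longrightarrow\quad
\log N(B,tQ^\circ)\ls\frac{10\,bn}{t^\beta}\ \ \hbox{for all}\ t>0.
\end{equation}
Given $s>0$ and $x\in B$, let $p$ be the point of $\frac1{2s}Q$ nearest to $x$. Then $p$ maximises $\langle\,\cdot\,,x-p\rangle$ on $\frac1{2s}Q$, so
\[
\tfrac1{2s}\,h_Q(x-p)=\langle p,x-p\rangle\ls|p|-|p|^2\ls\tfrac14.
\]
In other words, $x-p\in\frac s2Q^\circ$. Therefore
\[
B\subseteq\tfrac1{2s}Q+\tfrac s2Q^\circ\subseteq\Lambda_s+\tfrac s2Q^\circ+\tfrac12B
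\]
for a set $\Lambda_s$ of cardinality $N(Q,sB)$. Substitute this inclusion into itself, using in turn $s_j=(3/2)^j\,t/3$ for $j=0,\dots,k-1$. Since $\sum_{j\gs0}2^{-j-1}s_j=2t/3$, we get
\[
B\subseteq\sum_{j<k}2^{-j}\Lambda_{s_j}+\tfrac{2t}3\,Q^\circ+2^{-k}B.
\]
For large $k$ we have $2^{-k}B\subseteq\frac t3Q^\circ$. Hence
\[
\log N(B,tQ^\circ)\ls\sum_{j\gs0}\log N(Q,s_jB)\ls\frac{3^\beta}{1-(2/3)^\beta}\cdot\frac{bn}{t^\beta}\ls\frac{10\,bn}{t^\beta}.
\]

\medskip

\noindent{\bf Step 4: conclusion.} Set $D=60(1+a)$. For part (i), take the affine image $\tilde K$ given by Theorem \ref{thm:width}. It satisfies \eqref{eq:balls}, and \eqref{eq:dual} with $\beta=1$, applied to $\tilde K$ and to $\tilde K^\circ$, bounds the other two covering numbers.

For part (ii), suppose first that the Santal\'o point of $K$ is the origin. Write the affine image given by Theorem \ref{thm:width} as $\tilde K-z$, where $\tilde K=TK$ with $T\in{\rm GL}(n)$ and $z\in{\rm int}(\tilde K)$. The body $\tilde K^\circ$ is a linear image of $K^\circ$, so it is centred. We apply \eqref{eq:balls} to $\tilde K-z$, and then \eqref{eq:centre} to $\tilde K$ with $s=\sqrt{t/8}$. For all $t>0$ this gives
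\[
\log N(\tilde K,tB)=\log N(\tilde K-z,tB)\ls\frac{an}t,\qquad
\log N(\tilde K^\circ,tB)\ls\frac{2(1+a)n}{s}\ls\frac{6(1+a)n}{\sqrt t}.
\]
By \eqref{eq:dual},
\[
\log N(B,t\tilde K^\circ)\ls\frac{10\,an}t,\qquad\log N(B,t\tilde K)\ls\frac{60(1+a)n}{\sqrt t}.
\]
Thus ${\cal N}(\tilde K,t)\ls\exp(Dn/\sqrt t\,)$ for $t\gs1$.

Finally, suppose that $K$ is centred. Then the Santal\'o point of $K^\circ$ is the origin, so some linear image $TK^\circ$ satisfies the desired bound. Its polar $(T^{\sf T})^{-1}K$ is a linear image of $K$, and ${\cal N}(\,\cdot\,,t)$ takes the same value on a body and on its polar. \qed

\section{Remarks and applications}

1. The case $t=1$ of Theorem \ref{thm:main}(ii) is Milman's theorem, which we have therefore reproved. It also gives the Bourgain--Milman inequality. Indeed, both $\tilde K$ and $\tilde K^\circ$ have volume at least $e^{-Dn}\vol(B_2^n)$, and the volume product is a linear invariant. So $\vol(K)\vol(K^\circ)\gs e^{-2Dn}\vol(B_2^n)^2$ when the origin is the Santal\'o point of $K$, and hence when it is any interior point.

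\medskip

\noindent 2. Let $c_l(K)$ be the least $R$ such that $K\cap F\subseteq RB_2^n$ for some subspace $F$ of codimension $l-1$. The estimate for these Gelfand numbers in \cite[Proposition 3]{Vritsiou} can be recovered as well, with one more tool. Gordon's theorem \cite{Gordon} implies that, if $1\ls k<n$ and a closed set $S\subseteq S^{n-1}$ has $w(S)<\sqrt{k/2}$, then some subspace of codimension $k$ misses $S$.

Let $\tilde K$ and $z$ be as in the Santal\'o case of Step 4, and let $Q$ be $\tilde K$ or $(\tilde K-z)^\circ$. Put $t=9n/k$ and $S=t^{-1}Q\cap S^{n-1}$. By Theorem \ref{thm:width}, either $S$ is empty or $w(S)\ls\frac23\sqrt k$. Hence $c_{k+1}(Q)\ls9n/k$. The bodies $\tilde K^\circ$ and $(\tilde K-z)^\circ$ have the same intersection with $z^\perp$, so
\[
\max\{c_l(\tilde K),\,c_l(\tilde K^\circ)\}\ls\frac{9n}{l-2}\qquad\hbox{for}\ 3\ls l\ls n.
\]
Moreover ${\cal N}(\tilde K,4D^2n^2)<2$, so both $\tilde K$ and $\tilde K^\circ$ lie in $8D^2n^2B_2^n$. Together these give the bound $C(n/l)^2$ for all $1\ls l\ls n$. The centred case follows by polarity.

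\medskip

\noindent 3. The barycentre enters the proof only through Markov's inequality in \eqref{eq:centre}, and this is where the exponent drops from $1$ to $\frac12$. As it stands, the argument does not reach the range $1<\alpha<2$ of Theorem \ref{thm:Pisier} or the sharp bounds of \cite{PP,Brazitikos}. It bypasses, and does not reprove, the inequality for projections in \cite[Theorem 4]{Vritsiou}.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AMS} S. Artstein, V. Milman and S. J. Szarek, \emph{Duality of metric entropy}, Ann. of Math. 159 (2004), 1313--1328.

\bibitem{BLPS} W. Banaszczyk, A. E. Litvak, A. Pajor and S. J. Szarek, \emph{The flatness theorem for nonsymmetric convex bodies via the local theory of Banach spaces}, Math. Oper. Res. 24 (1999), 728--750.

\bibitem{BK} P. Bizeul and B. Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog}, arXiv:2510.20511.

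\bibitem{Brazitikos} S. Brazitikos, \emph{A quantitative reverse Harg\'e inequality and applications in convex geometry}, arXiv:2612.43060.

\bibitem{Friedland} O. Friedland, \emph{Gaussian normalization of duality maps and the distance to the dual}, arXiv:2612.15831.

\bibitem{GPV} A. Giannopoulos, G. Paouris and B.-H. Vritsiou, \emph{The isotropic position and the reverse Santal\'o inequality}, Israel J. Math. 203 (2014), 1--22; arXiv:1112.3073.

\bibitem{Gordon} Y. Gordon, \emph{On Milman's inequality and random subspaces which escape through a mesh in $\R^n$}, Lecture Notes in Math. 1317, Springer, 1988, 84--106.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Lewis} D. R. Lewis, \emph{Ellipsoids defined by Banach ideal norms}, Mathematika 26 (1979), 18--29.

\bibitem{Milman} V. D. Milman, \emph{In\'egalit\'e de Brunn--Minkowski inverse et applications \`a la th\'eorie locale des espaces norm\'es}, C. R. Acad. Sci. Paris S\'er. I Math. 302 (1986), 25--28.

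\bibitem{MP} V. D. Milman and A. Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.

\bibitem{PP} G. Paouris and R. Pathak, \emph{Optimal mean width and metric entropy estimates for convex bodies}, arXiv:2607.29522.

\bibitem{Pisier} G. Pisier, \emph{A new approach to several results of V. Milman}, J. Reine Angew. Math. 393 (1989), 115--131.

\bibitem{Pisier-book} G. Pisier, \emph{The Volume of Convex Bodies and Banach Space Geometry}, Cambridge Tracts in Math. 94, Cambridge University Press, 1989.

\bibitem{TJ} N. Tomczak-Jaegermann, \emph{Dualit\'e des nombres d'entropie pour des op\'erateurs \`a valeurs dans un espace de Hilbert}, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 299--301.

\bibitem{Vritsiou} B.-H. Vritsiou, \emph{Regular ellipsoids and a Blaschke--Santal\'o-type inequality for projections of non-symmetric convex bodies}, J. Funct. Anal. 286 (2024); arXiv:2303.17753.

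\end{thebibliography}
}

\end{document}
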